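\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hG}{\widehat{\mathcal{G}}}

\title{$\Gamma$-loops and Bruck loops beyond odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Greer proved that $\Gamma$-loops of odd order and Bruck loops of odd order form isomorphic categories. We remove the hypothesis of odd order in two ways. In every finite $\Gamma$-loop, we show that the $2$-elements form a normal subloop and the elements of odd order carry a Bruck loop. This extends Greer's isomorphism to an equivalence defined on all finite $\Gamma$-loops, and gives an explicit construction of all those whose order is not divisible by $4$. We also extend the isomorphism to all uniquely $2$-divisible $\Gamma$-loops and determine its image, which omits some Bruck loops of odd exponent. Finally, we answer Greer's question on metabelian groups affirmatively and disprove the converse conjectured by Greer and Raney.
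\end{abstract}

\subjclass[2020]{20N05}
\keywords{$\Gamma$-loops, Bruck loops, twisted subgroups, automorphic loops}
\maketitle

\section{Introduction}
\label{sec:intro}
A \emph{quasigroup} is a set $Q$ with a multiplication whose translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are all bijective, and a \emph{loop} is a quasigroup with an identity element $1$. Maps act on the right, and $x\backslash y=yL_x^{-1}$. We refer to \cite{bruck} for the general theory. A loop is \emph{uniquely $2$-divisible} if each element $x$ has exactly one square root $x^{1/2}$.

Every uniquely $2$-divisible group carries the two loop operations
\begin{equation}
x\oplus y=(xy^2x)^{1/2},\qquad x\circ y=xy[y,x]^{1/2}. \label{eqn:group}
\end{equation}
The first is the model for \emph{Bruck loops}, which are defined by the laws
\[
x\oplus(y\oplus(x\oplus z))=(x\oplus(y\oplus x))\oplus z,\qquad (x\oplus y)^{-1}=x^{-1}\oplus y^{-1}.
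\]
The second is the model for Greer's $\Gamma$-\emph{loops} \cite{greer}, a variety of commutative loops which contains the commutative automorphic loops. Extending a construction of Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV}, Greer attached to each uniquely $2$-divisible $\Gamma$-loop $Q$ a Bruck loop $\cB(Q)=(Q,\oplus)$, where
\begin{equation}
x\oplus y=(y^2P_x)^{1/2},\qquad yP_x=x^{-1}\backslash(xy). \label{eqn:B}
\end{equation}
His main theorem \cite[Theorem 5.2]{greer} says that $\cB$ is an isomorphism from the category of $\Gamma$-loops of odd order onto the category of Bruck loops of odd order. Later work on the correspondence \cite{GR,SV,lectures} uses it in the same generality.

That theorem gives no information on loops of even order or on infinite loops. Our main result covers both. A \emph{$2$-element} is an element whose order is a power of $2$.

\begin{theorem}{\ }\label{main}
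\begin{itemize}
\item[(A)] In a finite $\Gamma$-loop $Q$, the $2$-elements form a normal subloop $T$ of odd index. On the set $O$ of elements of odd order, \eqref{eqn:B} defines a Bruck loop isomorphic to $\cB(Q/T)$. Multiplication is a bijection $T\times O\to Q$, and
\[
(ua)P_{vb}=(uP_v)(aP_b)\qquad(u,v\in T,\ a,b\in O).
\]
\item[(B)] The functor $\cB$ extends from odd order to an equivalence between the category of all finite $\Gamma$-loops and the category of Bruck triples (Definition \ref{triple}).
\item[(C)] The functor $\cB$ is an isomorphism from the category of all uniquely $2$-divisible $\Gamma$-loops onto the category of those uniquely $2$-divisible Bruck loops in which
\begin{equation}
x\oplus z^{-1/2}=y^{-1}\oplus z^{1/2} \label{eqn:greer}
\end{equation}
has exactly one solution $z$ for all $x,y$.
\item[(D)] There is a Bruck loop of odd exponent outside the image of $\cB$, and there is an infinite $\Gamma$-loop of finite exponent for which the conclusion of \textup{(A)} fails.
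\end{itemize}
\end{theorem}

A Bruck triple consists of a finite $\Gamma$-loop $T$ of $2$-elements, a Bruck loop of odd order and a factor system. Greer's theorem is the case $T=1$ of (B), and also the finite case of (C). We do not classify the loops $T$, which include all finite commutative loops of exponent $2$. When $T$ has exponent $2$, however, we find all factor systems. Consequently every $\Gamma$-loop of order not divisible by $4$ is built by an explicit rule from a Bruck loop of odd order and a list of Latin squares (Theorem \ref{nofour}).

Most of the work lies in (A). Its closest predecessors are the direct decomposition of finite commutative automorphic loops \cite[Theorem 5.1]{JKV}, and the decomposition of finite Bruck loops due to Aschbacher, Kinyon and Phillips \cite{AKP} and Baumeister and Stein \cite{BS}. The former follows from (A). For general $\Gamma$-loops there is no direct decomposition, and $O$ need not even be closed under multiplication (Example \ref{eighteen}). We borrow from \cite[\S\S5--6]{AKP} the plan of showing that two groups commute and then applying the $Z^*$ and Baer--Suzuki theorems. The Baer--Suzuki argument also appears for automorphic loops in \cite{GKN}. The new ingredient is a count of midpoints (Lemma \ref{count}), which takes the place of the Bol identity and of the automorphic property.

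Equation \eqref{eqn:greer} is due to Greer, who observed its unique solvability in odd order as a consequence of his theorem. Geometrically, it asks for a triangle with prescribed midpoints. That question has been studied for symmetric spaces, where Voglaire \cite{voglaire} showed that unique solvability characterizes the solvable exponential spaces; it fails in the hyperbolic plane. An early version \cite{preprint} of Greer's paper announced the isomorphism for all uniquely $2$-divisible Bruck loops. Part (C) gives the exact range in which it holds, and (D) shows that odd exponent is not enough.

The paper is arranged as follows. In \S2 we recall the basic facts and restate them in terms of reflections. Parts (C), (A) and (B) are proved in \S3, \S4 and \S5, respectively. In \S6 we draw consequences for loops of even order, and in \S7 we prove (D). In \S8 we show that $(G,\circ)$ is automorphic for every uniquely $2$-divisible metabelian group $G$, which solves \cite[Problem 7.1]{greer}, and that the converse is false. Some questions are collected in \S9.

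\section{$\Gamma$-loops and their reflections}
\label{sec:gamma}
The translations of a loop $Q$ generate its multiplication group $\Mlt(Q)$, and the left translations generate $\Mlt_\lambda(Q)$. The stabilizer of $1$ in $\Mlt(Q)$ is $\Inn(Q)$, and $Q$ is \emph{automorphic} when $\Inn(Q)\le\Aut(Q)$. In groups we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Morphisms in our categories of loops are arbitrary homomorphisms.

\begin{definition}[\cite{greer}]
A \emph{$\Gamma$-loop} is a commutative loop in which, with $P_x=L_xL_{x^{-1}}^{-1}$,
\[
(xy)^{-1}=x^{-1}y^{-1},\qquad L_xL_{x^{-1}}=L_{x^{-1}}L_x,\qquad P_xP_yP_x=P_{yP_x}
\]
for all $x,y$.
\end{definition}

We use the next theorem freely, together with the fact that a finite commutative loop is uniquely $2$-divisible exactly when its order is odd \cite{JKV}.

\begin{theorem}[\cite{greer}]{\ }\label{known}
\begin{itemize}
\item[(i)] In a $\Gamma$-loop every element generates a group, and for $k,n\in\mathbb Z$,
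\[
(x^{-1}y)P_x=xy,\qquad P_{x^n}=P_x^n,\qquad x^kP_{x^n}=x^{k+2n}.
\]
\item[(ii)] If $Q$ is a uniquely $2$-divisible $\Gamma$-loop, then $\cB(Q)$ is a Bruck loop with the same powers as $Q$.
\item[(iii)] If $G$ is a uniquely $2$-divisible group, then $(G,\circ)$ is a $\Gamma$-loop with the same powers as $G$, in which $yP_x=xyx$.
\item[(iv)] A $\Gamma$-loop of odd order is solvable, and its order is divisible by the order of each subloop.
\end{itemize}
\end{theorem}

Let $Q$ be a $\Gamma$-loop and let $J$ be its inversion map. We call $S_x=JP_x$ the \emph{reflection} in $x$. Thus $S_1=J$, $1S_x=x^2$ and $xS_x=x$. The group $E=\langle S_x\mid x\in Q\rangle$ contains $J$ and every $P_x$. The reflections make $Q$ an involutory quandle, a point of view which for Bruck loops goes back to Kikkawa and Robinson (see \cite{SV}).

\begin{lemma}\label{reflect}
Let $Q$ be a $\Gamma$-loop, $x,y\in Q$ and $g\in E$. Then
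\begin{itemize}
\item[(i)] $P_x^J=P_x^{-1}$ and $S_x=L_x^{-1}JL_x$, so $S_x^2=1$;
\item[(ii)] $S_y^g=S_{yg}$ and $[J,g]=P_{1g}$;
\item[(iii)] the element $z=xy$ satisfies $zS_xJ=zS_y$, or equivalently,
\begin{equation}
z^{-1}P_xP_y=z. \label{eqn:tri}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Since $J$ is an automorphism, $L_x^J=L_{x^{-1}}$ and $P_x^J=P_{x^{-1}}$. Hence $L_x^{-1}JL_x=JL_{x^{-1}}^{-1}L_x=S_x$, proving (i). Next,
\[
S_xS_yS_x=JP_xP_{y^{-1}}P_x=JP_{y^{-1}P_x}=S_{yS_x}.
\]
So $S_y^g=S_{yg}$ holds for generators $g$ of $E$, and therefore for all $g$. In particular, $[J,g]=JS_1^g=P_{1g}$. Finally, $(xy)S_x=(x^{-1}y^{-1})P_x=xy^{-1}$, and likewise $(xy)S_y=x^{-1}y$. These two elements are mutually inverse. As $S_xJS_y=JP_xP_y$, we have (iii).
\end{proof}

\begin{lemma}\label{groupeq}
In a uniquely $2$-divisible group, $yxz^{-1}xy=z$ if and only if $z=x\circ y$.
\end{lemma}
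\begin{proof}
The equation can be rewritten as $z(xy)^{-1}z=yx$, and then as $((xy)^{-1}z)^2=[y,x]$.
\end{proof}

\section{Twisted subgroups and the triangle property}
\label{sec:triangle}
A \emph{twisted subgroup} is a subset of a group which contains $1$ and is closed under inversion and under $(x,y)\mapsto xyx$. If squaring is bijective on it, then $x\oplus y=(xy^2x)^{1/2}$ makes it a Bruck loop with the same powers, in which $x\oplus(y\oplus x)=xyx$ \cite{glauberman}.

Conversely, let $(Q,\oplus)$ be a Bruck loop with left translations $\lambda_x$, and put $yP_x=x\oplus(y\oplus x)$. We have the standard identities \cite{AKP,glauberman}
\begin{equation}
\lambda_{yP_x}=\lambda_x\lambda_y\lambda_x,\qquad\lambda_{x^n}=\lambda_x^n,\qquad(x\oplus y)^2=y^2P_x. \label{eqn:bruck}
\end{equation}
By the last of these, the two meanings of $P_x$ agree when $(Q,\oplus)=\cB(Q)$.

\begin{definition}
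A uniquely $2$-divisible Bruck loop has the \emph{triangle property} if \eqref{eqn:tri} has exactly one solution $z$ for all $x,y$. In that case we denote the solution by $x\circ y$ and put $\cG(Q,\oplus)=(Q,\circ)$.
\end{definition}

The triangle in question has vertices $z,zS_x,zS_y$, and its sides have midpoints $x,1,y$. By Lemma \ref{groupeq}, the notation agrees with \eqref{eqn:group}. Writing \eqref{eqn:tri} as $z^{-1}P_x=zP_{y^{-1}}$ and taking square roots, we see that it is equivalent to \eqref{eqn:greer}. Since right translations are bijective, this gives the following.

\begin{lemma}\label{solvex}
For any $y,z$ in a uniquely $2$-divisible Bruck loop, exactly one $x$ satisfies \eqref{eqn:tri}.\qed
\end{lemma}

\begin{theorem}\label{divisible}
The functors $\cB$ and $\cG$ are mutually inverse isomorphisms between the category of uniquely $2$-divisible $\Gamma$-loops and the category of Bruck loops with the triangle property.
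\end{theorem}
\begin{proof}
Let $Q$ be a uniquely $2$-divisible $\Gamma$-loop. By Lemma \ref{reflect}(iii), $xy$ solves \eqref{eqn:tri}. Given any solution $z$, write $z=x'y$. Then \eqref{eqn:tri} also holds with $x'$ in place of $x$, so $x'=x$ by Lemma \ref{solvex}. Thus $\cB(Q)$ has the triangle property and $\cG\cB(Q)=Q$.

Now let $(Q,\oplus)$ have the triangle property. Identify $x$ with $\lambda_x$, so that $Q$ is a twisted subgroup and $yP_x=xyx$. Then
\begin{equation}
z=x\circ y\quad\Longleftrightarrow\quad xz^{-1}x=y^{-1}zy^{-1}\quad\Longleftrightarrow\quad x^{-1}zx^{-1}=yz^{-1}y, \label{eqn:three}
\end{equation}
where the third equation is obtained by inverting the second. Comparing the two shows that $x\circ y=y\circ x$ and $(x\circ y)^{-1}=x^{-1}\circ y^{-1}$. Substitution gives $1\circ y=y$ and $x\circ x^{-1}=1$. By Lemma \ref{solvex}, $(Q,\circ)$ is a loop. Let $L_x$ denote its translations.

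Put $z=x\circ y$ and $z'=x^{-1}zx^{-1}=yz^{-1}y$. Then
\begin{gather*}
x^{-1}(z')^{-1}x^{-1}=z^{-1}=y^{-1}z'y^{-1},\\
x(xzx)^{-1}x=z^{-1}=x^{-1}y^{-1}zy^{-1}x^{-1}=(xyx)^{-1}(xzx)(xyx)^{-1}.
\end{gather*}
By \eqref{eqn:three}, these say that $x^{-1}\circ y=z'$ and $x\circ(xyx)=xzx$. That is, $L_{x^{-1}}=L_xP_x^{-1}$ and $P_xL_x=L_xP_x$. Hence $L_x$ commutes with $L_{x^{-1}}$, and $P_x=L_xL_{x^{-1}}^{-1}$. The law $P_xP_yP_x=P_{yP_x}$ holds in every twisted subgroup, so $(Q,\circ)$ is a $\Gamma$-loop. It is uniquely $2$-divisible because $x\circ x=1P_x=x^2$, and $\cB(Q,\circ)=(Q,\oplus)$ by \eqref{eqn:bruck}.

A homomorphism of uniquely $2$-divisible $\Gamma$-loops preserves square roots, and hence $\oplus$. A homomorphism of Bruck loops sends solutions of \eqref{eqn:tri} to solutions, and hence preserves $\circ$. So the morphisms on the two sides are the same maps.
\end{proof}

This proves Theorem \ref{main}(C). The first sufficient condition below comes from the argument used in odd order \cite{greer,lectures}.

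\begin{proposition}\label{sufficient}
Let $Q$ be a uniquely $2$-divisible Bruck loop and let $G=\Mlt_\lambda(Q)$.
\begin{itemize}
\item[(i)] If $G$ is uniquely $2$-divisible, then $Q$ has the triangle property, and $x\mapsto\lambda_x$ embeds $\cG(Q)$ in $(G,\circ)$.
\item[(ii)] If $Q$ is locally finite, or is an inverse limit of Bruck loops of odd order, then $Q$ has the triangle property.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{groupeq}, it suffices to show that $g=\lambda_x\circ\lambda_y$ is a left translation. Conjugation by the inversion map $J$ is an automorphism of $G$ which inverts every left translation. So it inverts $g$ and $k=g^{1/2}$. Writing $k=\lambda_{x_1}\cdots\lambda_{x_r}$, we get
\[
g=(k^J)^{-1}k=\lambda_{x_r}\cdots\lambda_{x_1}\lambda_{x_1}\cdots\lambda_{x_r},
\]
which is a left translation by \eqref{eqn:bruck}.

(ii) If $Q$ is finite, then $|Q|$ is odd, so $|G|$ is odd \cite[(5.7)]{AKP} and (i) applies. Existence and uniqueness of solutions pass to directed unions and to inverse limits.
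\end{proof}

\section{The $2$-elements form a normal subloop}
\label{sec:normal}
Throughout this section $Q$ is a finite $\Gamma$-loop, $T$ is its set of $2$-elements and $O$ is its set of elements of odd order. For an element $x$ of $Q$ or of a finite group, $x_2$ and $x_{2'}$ denote its $2$-part and its odd part in $\langle x\rangle$. Each $a\in O$ has exactly one square root $a^{1/2}$ in $O$, and this root is a power of $a$.

We begin by counting midpoints. For $z,w\in Q$, put
\[
m(z,w)=|\{x\in Q\mid zS_x=w\}|.
\]
In particular, $m(1,w)$ is the number of square roots of $w$.

\begin{lemma}\label{count}
If $g\in\langle P_{x^2}\mid x\in Q\rangle$, then $m(z,wg)=m(z,w)$ for all $z,w\in Q$.
\end{lemma}
\begin{proof}
The map $x\mapsto x\backslash z$ is a permutation of $Q$, and $zS_{x\backslash z}=zS_xJ$ by Lemma \ref{reflect}(iii). Hence $m(z,wJ)=m(z,w)$. For $e\in E$, Lemma \ref{reflect}(ii) shows that $zS_x=w$ if and only if $(ze)S_{xe}=we$. Hence $m(ze,we)=m(z,w)$. Combining the two,
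\[
m(z,wJ^e)=m(ze^{-1},we^{-1}J)=m(ze^{-1},we^{-1})=m(z,w).
\]
The lemma follows, since $P_{x^2}=JJ^{P_x}$.
\end{proof}

\begin{lemma}\label{cyclic}
If $u\in T$ and $a\in O$, then $(ua)_2=u$ and $(ua)_{2'}=a$. Consequently, multiplication is a bijection $T\times O\to Q$, and
\[
P_{ua}=P_uP_a=P_aP_u,\qquad ua=uP_{a^{1/2}}.
\]
\end{lemma}
\begin{proof}
We show by induction on the order of $u$ that some $x$ has $x_2=u$ and $x_{2'}=a$. This is clear for $u=1$. Otherwise, induction gives $w$ with $w_2=u^2$ and $w_{2'}=a^2$. Both $u^2$ and $a$ are powers of $w$, so $w=u^2P_a$. As $a$ is a square, Lemma \ref{count} shows that $w$ and $u^2$ have equally many square roots.

If $x^2=w$, then $x_2^2=u^2$ and $x_{2'}=a$. So $x\mapsto x_2$ is an injection from the square roots of $w$ to the square roots of $u^2$. It is therefore onto, and $u$ lies in its image. This completes the induction. Now $x=ua$, and the remaining claims follow from Theorem \ref{known}(i) because $u$ and $a$ are powers of $x$.
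\end{proof}

Define
\[
A=\langle P_u\mid u\in T\rangle,\qquad H=\langle P_a\mid a\in O\rangle,\qquad Z=A\cap H.
\]
These groups are normalized by $J$. By Lemma \ref{cyclic}, $A$ and $H$ centralize each other, so $Z$ is central in both. The generators of $A$ are $2$-elements, and those of $H$ have odd order. Lemma \ref{count} applies to every $g\in H$.

We need two results on finite groups. They are Glauberman's $Z^*$-theorem \cite{zstar} and the Baer--Suzuki theorem \cite[(39.6)]{FGT}, applied to the semidirect product of $X$ with a group of order $2$.

\begin{theorem}\label{groups}
Let $X$ be a finite group, let $\tau\in\Aut(X)$ satisfy $\tau^2=1$, and let $[X,\tau]$ be generated by the elements $g^{-1}g^\tau$, $g\in X$.
\begin{itemize}
\item[(i)] If every $g^{-1}g^\tau$ has odd order, then $[X,\tau]$ has odd order.
\item[(ii)] If every $g^{-1}g^\tau$ is a $2$-element, then $[X,\tau]$ is a $2$-group.
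\end{itemize}
\end{theorem}

\begin{lemma}\label{AH}
The group $H$ has odd order, and $[A,J]$ is a $2$-group.
\end{lemma}
\begin{proof}
For $g\in E$, write $1g=ua$ with $u\in T$ and $a\in O$. Then $[J,g]=P_uP_a$ by Lemmas \ref{reflect}(ii) and \ref{cyclic}.

If $g\in H$, then $P_u=[J,g]P_a^{-1}\in Z$, so $[J,g]$ has odd order modulo $Z$. Also $[H,J]=H$, since $[J,P_b]=P_b^2$ generates $\langle P_b\rangle$ for $b\in O$. By Theorem \ref{groups}(i), $H/Z$ has odd order. Thus a Sylow $2$-subgroup of $H$ is central, and by Burnside's transfer theorem it has a normal complement. The complement contains the generators of $H$, so $|H|$ is odd. In particular, $|Z|$ is odd.

If $g\in A$, then $P_a\in Z$, so $[J,g]$ is a $2$-element modulo $Z$. By Theorem \ref{groups}(ii), $[A,J]Z/Z$ is a $2$-group. Hence $[A,J]Z=R\times Z$ with $R$ a $2$-group. As $R$ is characteristic in $[A,J]Z$, it is normal in $A$. Modulo $R$, each $[g,J]$ with $g\in A$ is central. The identity $[gh,J]=[g,J]^h[h,J]$ now shows that $g\mapsto[g,J]R$ is a homomorphism $A\to ZR/R$. It is trivial, because $A$ is generated by $2$-elements. Therefore $[A,J]\le R$.
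\end{proof}

Define $\varphi:Q\to H$ by $x\varphi=P_{x_{2'}}=(P_x)_{2'}$.

\begin{lemma}\label{phi}
The map $\varphi$ is a homomorphism from $Q$ to $(H,\circ)$. Its kernel is $T$, it is injective on $O$, and
\begin{equation}
(xP_y)\varphi=(y\varphi)(x\varphi)(y\varphi)\qquad(x,y\in Q). \label{eqn:phi}
\end{equation}
\end{lemma}
\begin{proof}
Write $x=ua$ and $y=vb$ with $u,v\in T$ and $a,b\in O$. Then
\[
P_{xP_y}=P_yP_xP_y=(P_vP_uP_v)(P_bP_aP_b),
\]
and the two factors on the right commute. The first lies in $A$ and is inverted by $J$, so its square lies in $[A,J]$. By Lemma \ref{AH}, it is a $2$-element and the second factor has odd order. Taking odd parts gives \eqref{eqn:phi}.

Clearly $\varphi$ preserves inverses. Let $z=xy$ and apply $\varphi$ to \eqref{eqn:tri} to get
\[
(y\varphi)(x\varphi)(z\varphi)^{-1}(x\varphi)(y\varphi)=z\varphi.
\]
By Lemma \ref{groupeq}, $z\varphi=x\varphi\circ y\varphi$. Finally, $a\in O$ is determined by $1P_a=a^2$. So $\varphi$ is injective on $O$ and has kernel $T$.
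\end{proof}

To separate the actions of $A$ and $H$, we use the count of midpoints again.

\begin{lemma}\label{fix}
If $h\in H$ commutes with $J$, then $h$ fixes every element of $T$.
\end{lemma}
\begin{proof}
We have $(xg)\varphi=(g^J)^{-1}(x\varphi)g$ for $x\in Q$ and $g\in H$. Indeed, this is \eqref{eqn:phi} when $g=P_b$ with $b\in O$, and it is preserved under products. Thus $(uh)\varphi=1$ for $u\in T$.

Since $uS_u=u$, Lemma \ref{count} gives $m(u,uh)=m(u,u)>0$. Choose $x$ with $uS_x=uh$. By \eqref{eqn:phi}, $(x\varphi)^2=(uh)\varphi=1$. As $|H|$ is odd, $x\in T$. So $h$ commutes with $P_x\in A$, and hence with $S_x$. Therefore
\[
u=uS_x^2=uhS_x=uS_xh=uh^2.
\]
Since $h$ has odd order, $uh=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(A)}]
By Lemma \ref{phi}, $T$ is a normal subloop, and the projection $Q\to Q/T$ restricts to a bijection $O\to Q/T$. Inversion fixes only one element of $O$, so $|Q/T|$ is odd. The bijection $T\times O\to Q$ was found in Lemma \ref{cyclic}.

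Let $a,b\in O$ and $c=(aP_b)_{2'}$. By \eqref{eqn:phi}, $P_c=P_bP_aP_b$. The element $h=P_{a^{1/2}}P_bP_{c^{1/2}}^{-1}$ of $H$ therefore satisfies
\[
(h^J)^{-1}h=P_{c^{1/2}}^{-1}P_bP_aP_bP_{c^{1/2}}^{-1}=1.
\]
By Lemma \ref{fix}, $uh=u$ for all $u\in T$, which says that $(ua)P_b=uc$. Taking $u=1$ gives $aP_b=c\in O$. For $v\in T$ we have $uP_v\in T$, and so
\[
(ua)P_{vb}=(uc)P_v=uP_{c^{1/2}}P_v=uP_vP_{c^{1/2}}=(uP_v)(aP_b).
\]
In particular, \eqref{eqn:B} defines an operation on $O$, with square roots taken in $O$. The bijection $O\to Q/T$ preserves squares and the operation $(a,b)\mapsto aP_b$. Hence it is an isomorphism of $(O,\oplus)$ with $\cB(Q/T)$.
\end{proof}

\section{Inverse functors}
\label{sec:inverse}
Theorem \ref{main}(A) identifies the data from which a finite $\Gamma$-loop can be rebuilt.

\begin{definition}\label{triple}
A \emph{Bruck triple} $(T,B,*)$ consists of a finite $\Gamma$-loop $T$ of $2$-elements, a Bruck loop $B$ of odd order, and quasigroup operations $*_{a,b}$ on $T$, indexed by $a,b\in B$, such that for all $u,v\in T$:
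\begin{itemize}
\item[($F_1$)]\quad $u*_{1,1}v=uv$,\quad $1*_{1,a}u=u$,\quad $u*_{a,a^{-1}}u^{-1}=1$;
\item[($F_2$)]\quad $u*_{a,b}v=v*_{b,a}u$;
\item[($F_3$)]\quad $(u*_{a,b}v)^{-1}=u^{-1}*_{a^{-1},b^{-1}}v^{-1}$;
\item[($F_4$)]\quad $(u^{-1}*_{a^{-1},b}v)P_u=u*_{a,b}v=u^{-1}*_{a^{-1},bP_a}(vP_u)$.
\end{itemize}
A \emph{morphism} $(T,B,*)\to(T',B',*')$ is a pair of homomorphisms $\alpha:T\to T'$ and $\beta:B\to B'$ such that $(u*_{a,b}v)\alpha=u\alpha*'_{a\beta,b\beta}v\alpha$.
\end{definition}

For a finite $\Gamma$-loop $Q$, put
\[
\hB(Q)=(T,(O,\oplus),*),\qquad\text{where}\quad u*_{a,b}v=((ua)(vb))_2.
\]
For a Bruck triple, let $\hG(T,B,*)$ be the set $T\times B$ with the multiplication
\begin{equation}
(u,a)(v,b)=(u*_{a,b}v,\ a\circ b). \label{eqn:product}
\end{equation}
Here $(B,\circ)=\cG(B)$, which exists by Proposition \ref{sufficient}.

\begin{theorem}\label{equivalence}
The functors $\hB$ and $\hG$ are inverse equivalences between the category of finite $\Gamma$-loops and the category of Bruck triples.
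\end{theorem}
\begin{proof}
Let $Q$ be a finite $\Gamma$-loop, and give $ua$ the coordinates $(u,a)\in T\times O$. By Theorems \ref{main}(A) and \ref{divisible}, the projection is an isomorphism $\cG(O,\oplus)\to Q/T$. So the multiplication of $Q$ is \eqref{eqn:product}. Translations map cosets of $T$ bijectively onto cosets, so each $*_{a,b}$ is a quasigroup operation. The identity element is $(1,1)$ and the inverse of $(u,a)$ is $(u^{-1},a^{-1})$. With commutativity and the law $(xy)^{-1}=x^{-1}y^{-1}$, this gives ($F_1$)--($F_3$). By Theorem \ref{main}(A), $P_{(u,a)}=P_u\times P_a$. Hence ($F_4$) is the first coordinate of $L_{x^{-1}}P_x=L_x=P_xL_{x^{-1}}$. Thus $\hB(Q)$ is a Bruck triple and $\hG\hB(Q)\cong Q$.

Conversely, take a Bruck triple. By ($F_1$)--($F_3$), \eqref{eqn:product} defines a commutative loop in which inversion acts coordinatewise and is an automorphism. For $x=(u,a)$ put $\Pi_x=P_u\times P_a$. By ($F_4$) and the corresponding identities in $(B,\circ)$,
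\[
L_{x^{-1}}\Pi_x=L_x=\Pi_xL_{x^{-1}}.
\]
So $L_x$ commutes with $L_{x^{-1}}$, and $P_x=\Pi_x$. The law $P_xP_yP_x=P_{yP_x}$ holds in each coordinate. Hence $\hG(T,B,*)$ is a $\Gamma$-loop.

From $x^{k+2}=x^kP_x$ we obtain $(u,a)^k=(u^k,a^k)$. So the $2$-part and the odd part of $(u,a)$ are $(u,1)$ and $(1,a)$, and in particular $(u,a)=(u,1)(1,a)$. The map $u\mapsto(u,1)$ preserves multiplication by ($F_1$). The map $a\mapsto(1,a)$ preserves $\oplus$ because $P_x=\Pi_x$. Together they give an isomorphism $(T,B,*)\to\hB\hG(T,B,*)$.

A homomorphism of finite $\Gamma$-loops preserves $2$-parts, odd parts and the operation $(x,y)\mapsto xP_y$. Hence it has the form $\alpha\times\beta$ in coordinates, with $(\alpha,\beta)$ a morphism of triples. Conversely, if $(\alpha,\beta)$ is a morphism, then $\beta$ preserves $\circ$, so $\alpha\times\beta$ preserves \eqref{eqn:product}. This defines both functors on morphisms and shows that the two isomorphisms above are natural.
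\end{proof}

On loops of odd order, $T=1$ and $\hB$ reduces to $\cB$. This proves Theorem \ref{main}(B).

\section{$\Gamma$-loops of even order}
\label{sec:even}
We first see what becomes of the Lagrange and Odd Order Theorems of \cite{greer}.

\begin{theorem}\label{lagrange}
Let $Q$ be a finite $\Gamma$-loop.
\begin{itemize}
\item[(i)] If $Q$ is simple, then it is cyclic of odd prime order or consists of $2$-elements.
\item[(ii)] The order of each subloop of odd order divides $|Q|$.
\item[(iii)] The order of each element divides $|Q|$.
\end{itemize}
\end{theorem}
\begin{proof}
If $Q$ is simple, then $T=Q$ or $T=1$, and in the second case $Q$ is solvable by Theorem \ref{known}(iv). This gives (i). A subloop of odd order has no element of order $2$, so it embeds in $Q/T$. Thus (ii) also follows from Theorem \ref{known}(iv).

By (ii), it suffices to prove (iii) for an element $u$ of order $2k$, where $k$ is a power of $2$. Then $|Q|$ is even. Since $(x^{-1}y)P_x=xy$, the map $P_x$ has a fixed point only if $x^2=1$, in which case $P_x=1$. Hence all orbits of $\langle P_u\rangle$ have length $k$. We must show that their number is even.

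The map $J$ permutes these orbits. A $J$-invariant orbit can be identified with $\mathbb Z_k$ so that $P_u$, $J$ and $S_u$ act as $i\mapsto i+1$, $i\mapsto c-i$ and $i\mapsto c+1-i$ for some $c$. On such an orbit, the numbers of fixed points of $J$ and of $S_u$ add up to $2$. On the other orbits neither map has a fixed point. By Lemma \ref{reflect}(i), $J$ and $S_u$ have the same number $t$ of fixed points in $Q$. So exactly $t$ orbits are $J$-invariant, and the remaining ones are paired by $J$. Finally, $t\equiv|Q|\equiv0\pmod 2$.
\end{proof}

When $T$ has exponent at most $2$, the conditions on a Bruck triple can be solved completely. For a Bruck loop $B$ of odd order, let $\sim$ be the smallest equivalence relation on $B\times B$ which relates each $(a,b)$ to
\[
(a^{-1},b),\qquad(a,b^{-1}),\qquad(a,bP_a),\qquad(aP_b,b).
\]

\begin{theorem}\label{nofour}
Let $B$ be a Bruck loop of odd order and let $T$ be a finite set with a distinguished element $1$. Choose quasigroup operations $*_{a,b}$ on $T$, depending only on the $\sim$-class of $(a,b)$, such that
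\begin{itemize}
\item[(i)] $u*_{a,b}v=v*_{b,a}u$;
\item[(ii)] $1*_{1,a}u=u$ and $u*_{1,a}u=1$.
\end{itemize}
Then \eqref{eqn:product} defines a $\Gamma$-loop without elements of order $4$. Up to isomorphism, every finite $\Gamma$-loop without elements of order $4$ arises in this way. This includes every $\Gamma$-loop whose order is not divisible by $4$.
\end{theorem}
\begin{proof}
Since $a$ has odd order and $a^kP_a=a^{k+2}$,
\begin{equation}
(1,a)\sim(a^2,a)\sim(a^4,a)\sim\cdots\sim(a,a)\sim(a,a^{-1}). \label{eqn:chain}
\end{equation}
Given the data, $(T,*_{1,1})$ is a commutative loop with $u^{-1}=u$. So all $P_u$ are trivial and $T$ is a $\Gamma$-loop. Condition ($F_1$) follows from (ii) and \eqref{eqn:chain}, and ($F_2$) is (i). Conditions ($F_3$) and ($F_4$) hold because $*$ is constant on classes. Theorem \ref{equivalence} gives a $\Gamma$-loop whose $2$-elements have order at most $2$.

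Conversely, suppose that $Q$ has no element of order $4$. In $\hB(Q)$ we then have $u^{-1}=u$ and $P_u=1$, so ($F_4$) reads $*_{a^{-1},b}=*_{a,b}=*_{a^{-1},bP_a}$. Together with ($F_2$), this shows that $*$ is constant on classes. Now (i) is ($F_2$), and (ii) follows from ($F_1$) and \eqref{eqn:chain}. The last assertion follows from Theorem \ref{lagrange}(iii).
\end{proof}

\begin{example}\label{eighteen}
Take $B=\mathbb Z_3^2$ and $T=\mathbb Z_2$, written additively. Let $u*_{a,b}v$ be $u+v+1$ if $a,b$ are linearly independent, and $u+v$ otherwise. Linear independence is constant on $\sim$-classes, so Theorem \ref{nofour} gives a $\Gamma$-loop of order $18$. The set $O=\{0\}\times B$ is not closed under multiplication. A subloop of order $9$ would have to equal $O$, so there is none. Thus $T$ need not have a complement, and the Sylow theorem of \cite{greer} fails in even order even for odd primes.
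\end{example}

For automorphic loops, on the other hand, we recover \cite[Theorem 5.1]{JKV} under a weaker hypothesis.

\begin{corollary}
Let $Q$ be a finite $\Gamma$-loop whose inner mappings send elements of odd order to elements of odd order. Then $O$ is a normal subloop and $Q=T\times O$.
\end{corollary}
\begin{proof}
For $a\in O$, the map $L_aP_{a^{1/2}}^{-1}$ is inner, and $P_{a^{1/2}}$ preserves $O$ by Theorem \ref{main}(A). So $L_a$ preserves $O$, and the finite set $O$ is a subloop. It is normal by hypothesis. Since $T\cap O=1$ and $TO=Q$, the product is direct.
\end{proof}

\section{Infinite loops of finite exponent}
\label{sec:periodic}
We now prove Theorem \ref{main}(D). Fix an odd $n\ge665$. By a theorem of Adian \cite[Chapter VII]{adian}, there is a nonabelian torsion-free group $Y$ with a central element $c$ such that $Y/\langle c\rangle$ has exponent $n$. Define $\rho:Y\to\mathbb Z$ by $g^n=c^{\rho(g)}$. Then $\rho$ is constant on conjugacy classes, $\rho(g^{-1})=-\rho(g)$, and $\rho(g)\ne0$ for $g\ne1$.

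\begin{theorem}\label{badbruck}
There is a Bruck loop of exponent dividing $3n$ which does not have the triangle property.
\end{theorem}
\begin{proof}
Let $\sigma$ interchange the factors of $Y\times Y$, and let $F$ be the quotient of $(Y\times Y)\rtimes\langle\sigma\rangle$ by the normal subgroup $\langle(c,c^{-1})\rangle$. In $F$, the element $(p,q)$ has order dividing $n$ if $\rho(p)+\rho(q)=0$, and infinite order otherwise. The involutions $s_g=(g,g^{-1})\sigma$, $g\in Y$, satisfy
\[
s_gs_hs_g=s_{gh^{-1}g},\qquad s_gs_h=(gh^{-1},g^{-1}h),\qquad(s_gs_1s_h)^2=(ghg^{-1}h^{-1},g^{-1}h^{-1}gh).
\]
As $g^{-1}h$ is conjugate to $(gh^{-1})^{-1}$, we always have $(s_gs_h)^n=1$. Now fix noncommuting $g,h\in Y$. The two coordinates in the last formula are conjugate and nontrivial, so $k=s_gs_1s_h$ has infinite order.

Let $V$ be the group algebra of $F$ over $\mathbb F_3$, and form $V\rtimes F$ with $(v,e)(w,f)=(v+ew,ef)$. Let $X$ be the set of its involutions whose second coordinate is some $s_p$. If $\xi,\eta\in X$, then $\xi\eta\xi\in X$ and $(\xi\eta)^{3n}=1$. With $j=(0,s_1)$, it follows that $jX$ is a twisted subgroup whose elements have order dividing $3n$. So $(jX,\oplus)$ is a uniquely $2$-divisible Bruck loop. For $x=j\xi$, $y=j\eta$ and $z=j\zeta$, equation \eqref{eqn:tri} says that $\zeta$ commutes with $\xi j\eta$.

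Take $\xi=(1-s_g,s_g)$ and $\eta=(0,s_h)$, so that $\xi j\eta=(1-s_g,k)$. Suppose that $\zeta=(w,s)\in X$ commutes with this element. Then $sk=ks$ and
\begin{equation}
1-s-s_g+ss_g=(1-k)w. \label{eqn:algebra}
\end{equation}
If $s=s_g$, then $s_g$ commutes with $s_gk=s_1s_h$, and $k$ has finite order. So $s\ne s_g$. Thus $s$, $s_g$ and $ss_g$ are nontrivial elements of finite order, and none lies in $\langle k\rangle$. The coefficients of the elements of $\langle k\rangle$ therefore add up to $1$ on the left of \eqref{eqn:algebra}. On the right they add up to $0$, a contradiction.
\end{proof}

By Theorem \ref{divisible}, this Bruck loop comes from no $\Gamma$-loop. By Proposition \ref{sufficient}, its left multiplication group is not uniquely $2$-divisible, although all elements of the loop have odd order (compare the remark on multiplication groups in \cite[\S2]{SV}).

\begin{theorem}\label{badgamma}
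There is a $\Gamma$-loop of finite exponent with elements $a,b$ of odd order such that $bP_a$ has even order.
\end{theorem}
\begin{proof}
Let $G=(Y\times\mathbb Q)/\langle(c,-1)\rangle$. Both factors embed in $G$, and we write $c^r$ for the image of $r\in\mathbb Q$. Put $G_0=\{x\in G\mid x^n=1\}$. Every $n$th power in $G$ has the form $c^r$, so each element is uniquely $xc^r$ with $x\in G_0$ and $r\in\mathbb Q$. Hence $G$ is uniquely $2$-divisible.

Suppose that $aba\in G_0$ for all $a,b\in G_0$. Then the conjugate $a^2b$ also lies in $G_0$. Since squaring permutes $G_0$, this makes $G_0$ a subgroup. It then contains all commutators of $G$, which is impossible because $Y$ is nonabelian and torsion-free. So we can choose $a,b\in G_0$ with $aba=zc^r$, where $z\in G_0$ and $r\ne0$.

The subgroup $G_1=Y\langle c^{1/(2n)}\rangle$ contains $G_0$, and hence $c^r$. Its commutators lie in $Y$, and $d^{1/2}=d^{(n+1)/2}c^{-\rho(d)/2}\in G_1$ for $d\in Y$. So $G_1$ is closed under $\circ$. Every element of $G$ is $yc^q$ with $y\in G_1$, and $x\circ(yc^q)=(x\circ y)c^q$. It follows that $G_1$ is closed under division, and that $\langle c^{2r}\rangle$ is a central subloop of $(G_1,\circ)$. The quotient $(G_1,\circ)/\langle c^{2r}\rangle$ is a $\Gamma$-loop, and it has finite exponent because all $n$th powers in $G_1$ lie in $\langle c^{1/2}\rangle$. In this quotient $a$ and $b$ have odd order, while $(bP_a)^n=c^{nr}$ has order $2$.
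\end{proof}

\section{Metabelian groups}
\label{sec:metabelian}
Greer asked whether $(G,\circ)$ is automorphic for every uniquely $2$-divisible metabelian group $G$ \cite[Problem 7.1]{greer}. Greer and Raney \cite{GR} proved this for split metabelian groups of odd order. They conjectured that $(G,\circ)$ is automorphic if and only if $G$ is metabelian. We settle both directions.

\begin{theorem}\label{metabelian}
If $G$ is a uniquely $2$-divisible metabelian group, then $\Inn(G,\circ)\le\Aut(G)$. In particular, $(G,\circ)$ is automorphic.
\end{theorem}
\begin{proof}
Conjugation preserves square roots. So if $p$ and $q$ commute, then $p^{1/2}$ and $q^{1/2}$ commute, and $(pq)^{1/2}=p^{1/2}q^{1/2}$. Fix $x$ and put $y\theta=y[y,x]^{1/2}$. The factors of $[yz,x]=[y,x]^z[z,x]$ commute, whence
\[
(yz)\theta=yz([y,x]^{1/2})^z[z,x]^{1/2}=(y\theta)(z\theta).
\]
As $x\circ y=x(y\theta)$, the map $\theta$ is bijective, so $\theta\in\Aut(G)$. Thus $\Mlt(G,\circ)$ lies in the holomorph of $G$, the group of all maps $y\mapsto g(y\alpha)$ with $g\in G$ and $\alpha\in\Aut(G)$. The stabilizer of $1$ in the holomorph is $\Aut(G)$, which preserves $\circ$.
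\end{proof}

\begin{corollary}
If $G$ has odd order and is nilpotent of class at most $4$, then $(G,\circ)$ is automorphic. Hence $(G,\circ)$ can be automorphic when $G$ is not metabelian.
\end{corollary}
\begin{proof}
The squaring map conjugates the left translations of $(G,\oplus)$ to the maps $y\mapsto xyx$. So $M=\Mlt_\lambda(G,\oplus)$ is isomorphic to the permutation group induced on $G$ by
\[
D=\langle(x^{-1},x)\mid x\in G\rangle\le G\times G,
\]
where $(g,h)$ acts as $y\mapsto g^{-1}yh$. Let $\gamma_i$ be the terms of the lower central series of $G$. Since $[x^{-1},y^{-1}]\equiv[x,y]$ modulo $\gamma_3$, the derived group $D'$ lies in the normal subgroup
\[
\{(g,h)\in\gamma_2\times\gamma_2\mid g\gamma_3=h\gamma_3\}
\]
of $G\times G$. As $[\gamma_2,\gamma_3]=1$, a commutator of two elements of this subgroup has the form $(d,d)$ with $d\in\gamma_4\le Z(G)$. Such an element acts trivially. So $M$ is metabelian of odd order. By Proposition \ref{sufficient}(i), $(G,\circ)$ embeds in $(M,\circ)$, which is automorphic by Theorem \ref{metabelian}. Subloops of automorphic loops are automorphic, so the first claim follows.

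For the second, take the group of upper unitriangular $5\times5$ matrices over $\mathbb F_3$. It has class $4$, and its derived group contains the noncommuting matrices $I+e_{13}$ and $I+e_{35}$.
\end{proof}

\section{Conclusion}
\label{sec:end}
Theorem \ref{nofour} makes the equivalence of \S5 explicit when there are no elements of order $4$. The remaining finite case is the following.

\begin{problem}
Describe the finite $\Gamma$-loops $T$ of exponent $2^k$, $k\ge2$, and the Bruck triples in which they occur.
\end{problem}

Theorem \ref{badgamma} shows that the assertion about $O$ in Theorem \ref{main}(A) needs finiteness. It does not decide the assertion about $T$.

\begin{problem}
Suppose that every element of a $\Gamma$-loop has finite order. Must the $2$-elements form a normal subloop?
\end{problem}

Finally, \S8 leaves us without a replacement for the conjecture of Greer and Raney.

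\begin{problem}
Give a structural description of the uniquely $2$-divisible groups $G$ for which $(G,\circ)$ is automorphic.
\end{problem}

\end{document}
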